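\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bs}{\backslash}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Almost Complex Locally Symmetric Manifolds]{Construction of Almost Complex Structures on Some Locally Symmetric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 53C15, 11F75; Secondary 19G38, 53C26}

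\begin{abstract}
We show that every symmetric space of non-compact type has compact quotients which are stably complex, and we give a necessary and sufficient condition for these quotients to have almost complex finite covers. The condition holds in all even dimensions not divisible by eight. We verify it for all quaternionic hyperbolic spaces. Thus closed almost complex quaternionic hyperbolic manifolds exist in every dimension $4n\geq 8$, although their compact duals are not even stably complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a symmetric space of non-compact type, and let $F\neq\Q$ be a totally real number field with a distinguished real place $v_0$. Let $G$ be a connected semi-simple group over $F$ such that $X$ is the symmetric space of $G(F_{v_0})$ and $G(F_v)$ is compact at the other real places $v$. By a theorem of Borel \cite{B}, there is such a group for every $X$ and every $F$. If $\Gamma\subset G(F)$ is a torsion-free arithmetic subgroup, then $S(\Gamma)=\Gamma\bs X$ is a closed manifold.

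\medskip
A {\bf stable complex structure} on a closed manifold $M$ will mean a class $z\in\widetilde K(M)$ whose realification $r(z)$ is $TM-\dim M$. If $X$ is Hermitian, a finite cover of $S(\Gamma)$ is a complex manifold. The problem treated here is whether the other spaces $X$, and in particular the quaternionic hyperbolic spaces, have compact quotients which are almost complex, or at least stably complex.

\medskip
For the simply connected compact dual $\widehat X$ the answer is usually negative. Hirzebruch and Massey \cite{Ma} showed that $\HP^n$ is not almost complex. Gauduchon, Moroianu and Semmelmann \cite{GMS} proved that the only stably complex compact quaternion-K\"ahler manifolds of positive scalar curvature and dimension $4n\geq8$ are the complex Grassmannians of $2$-planes. They also proved that the only stably complex irreducible inner symmetric spaces of compact type and dimension $4n$ are the spheres and the Hermitian ones.

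On the non-compact side, Deligne and Sullivan \cite{DS} proved that a flat complex bundle over a finite complex is trivial on some finite cover. It follows that closed real hyperbolic manifolds have stably parallelisable finite covers \cite{Sul}. For general $X$, the method shows that the stable tangent bundle of a finite cover is pulled back from $\widehat X$ (Okun \cite{O}). This does not decide the question when $\widehat X$ is not stably complex, and we know of no earlier answer for quaternionic hyperbolic space.

\medskip
In section 2 we prove that the stable obstruction can always be removed.

\begin{theorem}\label{stable}
For every $d$ there is a totally real number field $F_d$ with the following property. Suppose that $\dim X\leq d$ and $F\supset F_d$. Then a finite cover of $S(\Gamma)$ has a stable complex structure whose odd Chern classes are torsion.
\end{theorem}

\begin{corollary}\label{contact}
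Every odd dimensional symmetric space of non-compact type has a compact quotient which carries a contact structure.
\end{corollary}

In even dimensions one more obstruction appears. Let $p(\widehat X)$ be the total rational Pontryagin class, and put
\[ s(\widehat X)=\big\langle\, p(\widehat X)^{1/2},[\widehat X]\,\big\rangle . \]
The following criterion is proved in section 3.

\begin{theorem}\label{criterion}
Suppose that $\dim X=2m$ and $F\supset F_{2m}$. Then $S(\Gamma)$ has an almost complex finite cover if and only if at least one of the following holds.

(a) $|s(\widehat X)|=\chi(\widehat X)$.

(b) Some finite cover of $S(\Gamma)$ has non-zero rational cohomology in a degree congruent to $2$ modulo $4$.
\end{theorem}

In section 4 we deduce

\begin{theorem}\label{examples}
An even dimensional symmetric space $X$ of non-compact type has a compact almost complex quotient in each of the following cases.

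(1) $\chi(\widehat X)=0$.

(2) The dimension of $X$ is not divisible by $8$.

(3) $X$ is a real hyperbolic space, or the dual of $G_2/SO(4)$.
\end{theorem}

For quaternionic hyperbolic space, (a) fails in general, and there are no invariant forms in degrees congruent to $2$ modulo $4$. In section 5 we verify (b) by averaging Hecke translates and computing on the compact dual. This gives

\begin{theorem}\label{quaternion}
For every $n\geq2$ there are infinitely many commensurability classes of closed quaternionic hyperbolic manifolds of dimension $4n$ which admit an almost complex structure.
\end{theorem}

Hence the analogue of the theorem of \cite{GMS} in negative scalar curvature fails in every dimension. We make no claim that the structures are integrable, or compatible with the quaternionic structure. Nor do we decide (b) for every $X$; among the spaces of rank one, the Cayley hyperbolic plane is left open.

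\section{Some results of Karoubi and proof of Theorem \ref{stable}}

\subsection{Notation}
Fix $d$, and put $b=d+2$. For a commutative $\Q$-algebra $R$, let $gw(R)$ be the connective $K$-theory spectrum of finitely generated projective $R$-modules with a non-degenerate symmetric bilinear form. Let $ko$ be connective real topological $K$-theory. We reduce modulo $4$ and truncate:
\[ E(R)=\tau_{\leq b}\big(gw(R)/4\big),\qquad E_0=\tau_{\leq b}(ko/4). \]
The functor $E$ commutes with filtered colimits. The spectrum $E_0$ has finitely many non-zero homotopy groups, all of them finite. We need the following rigidity theorems.

\medskip
(K1) If $R$ is a henselian local $\Q$-algebra with residue field $k$, then $E(R)\ra E(k)$ is an equivalence.

(K2) An extension of algebraically closed fields of characteristic zero induces an equivalence on $E$.

(K3) The map $E(\C)\ra E_0$, obtained by giving the groups $O_n(\C)\simeq O(n)$ their usual topology, is an equivalence.

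\medskip
These are Karoubi's hermitian versions \cite{K} of theorems of Gabber \cite{Ga} and Suslin \cite{Sus}. They also follow from the latter theorems by means of the fibre sequence $K_{hC_2}\ra GW\ra L$ of \cite{Sch}, because in each case the Witt groups are unchanged. Complex conjugation fixes $O(n)\subset O_n(\C)$ pointwise. So the equivalence (K3) is equivariant for conjugation on $E(\C)$ and the trivial action on $E_0$.

For a field $K$ of characteristic zero, write $\Gal_K$ for its absolute Galois group. Let $\cE_K$ be the \'etale sheaf of spectra on $\operatorname{Spec}K$ associated with $E$. By (K2) it is the pull-back of $\cE_\Q$, and by (K3) its stalk is $E_0$. For a finite complex $M$ put
\[ h(M,K)=[\Sigma^\infty M_+,\,R\Gamma(K,\cE_K)] . \]
There is a natural map $[\Sigma^\infty M_+,E(K)]\ra h(M,K)$. A trivialisation of $\cE_K$ gives an identification
\begin{equation}\label{colim}
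h(M,K)=\varinjlim_\Delta\, E_0^0(M\times B\Delta),
\end{equation}
where $\Delta$ runs over the finite quotients of $\Gal_K$. It is compatible with extension of $K$. (By induction on the Postnikov tower of $E_0$, this is the definition of continuous cohomology.)

\begin{lemma}\label{constant}
There is a totally real number field $F_d$ such that $\cE_{F_d}$ is a constant sheaf.
\end{lemma}

\begin{proof}
Choose a finite spectrum $P$ with $\tau_{\leq b}P\simeq E(\overline\Q)$. The map $P\ra E(\overline\Q)$ lifts to $E(L)$ for some number field $L$. This gives a map from the constant sheaf $E_0$ to $\cE_L$ which is an equivalence on stalks. Both sheaves are truncated, so $\cE_\Q$ is locally constant. It is therefore classified by a map
\[ \varphi:B\Delta\ra A=B\Aut(E_0), \]
for some finite quotient $\Delta$ of $\Gal_\Q$. The space $A$ has finitely many non-zero homotopy groups, all finite. If $c\in\Gal_\Q$ is a complex conjugation, the equivariance in (K3) shows that the composite $B\langle c\rangle\ra B\Delta\ra A$ is null-homotopic.

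Let $\Q^{tr}$ be the field of all totally real algebraic numbers. By Fried, Haran and V\"olklein \cite{FHV}, the group $\Gal_{\Q^{tr}}$ is the free profinite product of groups of order two indexed by a Cantor set. Every involution in $\Gal_\Q$ is a complex conjugation. Hence $\Gal_{\Q^{tr}}\ra\Delta$ factors through the profinite completion of a finite free product $\Phi=C_2*\cdots*C_2$, whose generators map to images of complex conjugations. As $B\Phi$ is a wedge of copies of $BC_2$, the pull-back of $\varphi$ to $B\Phi$ is null-homotopic.

The group $\Phi$ is virtually free, so it has the same cohomology with finite coefficients as its profinite completion. By obstruction theory (\cite{AM}, \S6), $\varphi$ is already null-homotopic on $B\Delta'$, for some finite quotient $\Delta'$ of $\Phi$ mapping to $\Delta$. Finally, $\Gal_{\Q^{tr}}$ is the intersection of the groups $\Gal_F$ with $F$ a totally real number field. So for one such field $F_d$, the map $\Gal_{\Q^{tr}}\ra\Delta'$ extends to a homomorphism $\Gal_{F_d}\ra\Delta'$ lifting the map to $\Delta$. Then $\cE_{F_d}$ is constant.
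\end{proof}

Let $q$ be a non-degenerate quadratic form over $K$. A map $M\ra BO(q)(K)$, the group being discrete, defines a map $M\ra\Omega^\infty gw(K)$. We subtract the constant map with value $q$. The resulting element of $[\Sigma^\infty M_+,E(K)]$, as well as its image in $h(M,K)$, will be called the {\bf reduced class} of the flat bundle.

The next lemma is proved by Suslin's method of germs \cite{Sus}.

\begin{lemma}\label{local}
Let $K$ be a finite extension of $\Q_p$, where $p=2$ is allowed. There is a compact open subgroup $U\subset O(q)(K)$ such that every flat bundle with holonomy in $U$ has reduced class zero.
\end{lemma}

\begin{proof}
For a compact open subgroup $U$, the rings $R_U^j=C(U^j,K)$ of continuous functions form a cosimplicial $K$-algebra. The inclusion of $U$ in $O(q)(K)$ is an element of $O(q)(R^1_U)$ satisfying the cocycle condition. Subtracting the trivial cocycle, we get
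\[ x_U\in\pi_0\Tot\,\Omega^\infty E(R_U^\bullet). \]
Under evaluation at the points of $U^j$, the element $x_U$ maps to the reduced class of the universal flat bundle over the classifying space of the discrete group $U$. So it suffices to find $U$ with $x_U=0$.

The ring $R^j=\varinjlim_U R_U^j$ is the ring of germs of continuous functions at the identity. It is local with residue field $K$. It is henselian, since a simple root of a polynomial depends continuously on the coefficients. By (K1), evaluation at the identity gives $\Tot\Omega^\infty E(R^\bullet)\simeq\Omega^\infty E(K)$. This evaluation sends our cocycle to the trivial one. Hence $x_U$ maps to zero in $\pi_0\Tot\Omega^\infty E(R^\bullet)$. The totalisation of a cosimplicial $b$-truncated space is a finite limit, and so it commutes with filtered colimits. Therefore $x_U=0$ for $U$ small enough.
\end{proof}

Let $\Delta$ be a finite quotient of $\Gal_F$. Each real place $v$ of $F$ gives a map
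\[ j_v:\RP^2\subset\RP^\infty=B\Gal_{F_v}\ra B\Delta . \]
Choose a finite non-empty set $T$ of finite places which contains those ramified in $\Delta$, and whose decomposition groups generate $\Delta$ as a normal subgroup. This is possible by Chebotarev's theorem. For each $w\in T$, let $\Delta_w$ be any finite quotient of $\Gal_{F_w}$ through which the map to $\Delta$ factors.

\begin{lemma}\label{reciprocity}
Let $k^*$ be a generalised cohomology theory and let $x\in k^0(B\Delta)$. Suppose that $x$ vanishes on $B\Delta_w$ for all $w\in T$, and that $j_v^*x=0$ for all real $v\neq v_0$. Then $j_{v_0}^*x=0$.
\end{lemma}

\begin{proof}
Let $Z$ be the wedge of the spaces $B\Delta_w$ and of one copy of $\RP^2$ for each real $v\neq v_0$. Let $C$ be the mapping cone of $Z\ra B\Delta$. The class $x$ is pulled back from a reduced class on $C$. We will show that the composite of $j_{v_0}$ with $B\Delta\ra C$ is null-homotopic.

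By the choice of $T$, the space $C$ is simply connected. Hence
\[ [\RP^2,C]=H^2(\RP^2,\pi_2C)=H_2(C,\Z)/2=H_2(C,\F_2), \]
and a map corresponds to the image of the mod $2$ fundamental class. It is thus enough to show that $j_{v_0}^*\alpha=0$ for every $\alpha\in H^2(\Delta,\F_2)$ which vanishes on $Z$.

The inflation of $\alpha$ is a $2$-torsion element of the Brauer group of $F$. By assumption it is trivial at the places in $T$ and at the real places other than $v_0$. At a finite place outside $T$ it is inflated from $H^2(\widehat\Z,\F_2)=0$. The sum of its local invariants is zero, so it is trivial at $v_0$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{stable}}
Take $F_d$ from Lemma \ref{constant}, and fix a trivialisation of $\cE_F$. Put $M=S(\Gamma)$. Let $q$ be the negative of the Killing form of $G$, and let $\xi\in h(M,F)$ be the reduced class of the adjoint representation $\Gamma\ra O(q)(F)$. By (\ref{colim}), it is represented by some $\xi_\Delta\in E_0^0(M\times B\Delta)$. Choose $T$ as above.

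The image of $\Gamma$ in $O(q)(F_w)$ has compact closure for every finite $w$. So a subgroup $\Gamma'$ of finite index maps, for each $w\in T$, into the open subgroup given by Lemma \ref{local}. Put $M'=S(\Gamma')$. Then $\xi$ vanishes in $h(M',F_w)$ for $w\in T$. By (\ref{colim}), we may choose the groups $\Delta_w$ so that $\xi_\Delta$ vanishes on each $M'\times B\Delta_w$. In particular it vanishes on $M'\times\{\mathrm{pt}\}$.

Now let $v$ be a real place. Split the real flat bundle at $v$ as $V^+\oplus V^-$, with $q$ positive definite on $V^+$ and negative definite on $V^-$. Its complexification is also the complexification of the Euclidean bundle $V^+\oplus iV^-$, and conjugation acts on these two summands by $+1$ and $-1$. So, in the trivialisation of $\cE_\R$ given by (K3), the image of $\xi$ in $h(M',F_v)$ is the reduction of
\begin{equation}\label{real}
\widetilde V^++\widetilde V^-\otimes\ell\ \in\ KO^0(M'\times\RP^\infty).
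\end{equation}
Here $\ell$ is the tautological line bundle and $\widetilde V=V-\operatorname{rank}V$. This trivialisation may differ from the one fixed over $F$. But both identify $h(M',F_v)$ with the cohomology of $M'\times\RP^\infty$ with coefficients in one and the same local system of spectra. Hence vanishing on $M'\times\RP^2$, or on $M'\times\{\mathrm{pt}\}$, has the same meaning for both.

If $v\neq v_0$ then $V^-=0$. The class is then pulled back from $M'\times\{\mathrm{pt}\}$, where it vanishes. We apply Lemma \ref{reciprocity} to the theory $k^*(Y)=E_0^*(M'\times Y)$. It shows that for $v=v_0$ the class (\ref{real}) vanishes in $E_0^0(M'\times\RP^2)$. Since $\dim(M'\times\RP^2)\leq b$, the class (\ref{real}) is divisible by $4$ in $KO^0(M'\times\RP^2)$.

Its component in the direct summand $\widetilde{KO}{}^0(M'_+\wedge\RP^2)$ is $\widetilde V^-(\ell-1)$. This summand is annihilated by $4$, because the stable identity map of $\RP^2$ has order $4$. Moreover, at $v_0$ the Cartan decomposition gives $V^-=TM'$. Consequently
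\begin{equation}\label{vanish}
\widetilde{TM'}\cdot(\ell-1)=0\quad\text{in }\widetilde{KO}{}^0(M'_+\wedge\RP^2).
\end{equation}

Let $\mathcal F$ be the fibre of multiplication by $\ell-1$, from $KO$ to the spectrum of based maps $\RP^2\ra KO$. By (\ref{vanish}), the class $\widetilde{TM'}$ lifts to $\mathcal F^0(M')$. On $\RP^1$, multiplication by $\ell-1$ is the map $\eta:KO\ra\Sigma^{-1}KO$. By the Bott sequence, the fibre of $\eta$ is $r:KU\ra KO$. We get a map $\mathcal F\ra KU$ over $KO$, and hence a stable complex structure $z$ on $M'$.

Since $\RP^2$ is rationally acyclic, $\mathcal F\ra KO$ is a rational equivalence. So $\mathcal F$ has no rational cohomology in degree $2j$ for odd $j$, and $\ch_j(z)=0$ for all odd $j$. The odd Chern classes of $z$ are therefore torsion. This proves Theorem \ref{stable}.

\subsection{Remark}
Millson \cite{Mi} showed that flat real bundles, unlike complex ones, need not become trivial on finite covers. The proof above depends on $q$ being definite at all real places but one. The description of a real place as a copy of $\RP^\infty$ in an \'etale homotopy type is familiar from the work of Dwyer and Friedlander \cite{DF}.

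\section{The top Chern class and proof of Theorem \ref{criterion}}

We use the criterion of Sutherland \cite{Sut} and Thomas \cite{T}: a closed connected oriented manifold $M$ of dimension $2m$ has an almost complex structure inducing its orientation if and only if it has a stable complex structure $z$ for which the integer
\[ \delta(z)=\langle c_m(z),[M]\rangle-\chi(M) \]
is zero. Under pull-back to a finite cover, $\delta(z)$ is multiplied by the degree. In this section, identities between cohomology classes are meant modulo torsion.

\begin{lemma}\label{exp}
There is a positive multiple $N$ of $m!$, depending only on $m$, with the following property. Let $M$ be a finite complex of dimension at most $2m$, let $j$ be odd, and let $a\in H^{2j}(M,\Z)$. Then there is $y\in\widetilde K(M)$ with $r(y)=0$ and $c(y)=\exp(Na)$.
\end{lemma}

\begin{proof}
We may assume $j\leq m$. The class $a$ is pulled back from the fundamental class $\iota$ on a fixed finite skeleton of $K(\Z,2j)$. On this skeleton the Chern character is a rational isomorphism. So there are a $K$-theory class $y_j$ and an integer $D_j>0$ with $\ch(y_j)=D_j\iota$. As $j$ is odd, $\ch(y_j-\overline{y_j})=2D_j\iota$. Therefore
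\[ r(y_j-\overline{y_j})=0,\qquad c(y_j-\overline{y_j})=\exp\big(2D_j(j-1)!\,\iota\big). \]
Any common multiple $N$ of $m!$ and the numbers $2D_j(j-1)!$ will do.
\end{proof}

\begin{lemma}\label{defect}
Let $M$ be a closed connected oriented manifold of dimension $2m$. Let $z$ be a stable complex structure whose odd Chern classes are torsion, and assume that $N^3$ divides $\delta(z)$. Then $M$ is almost complex in each of the following cases.

(1) $m$ is odd.

(2) $m$ is even, and $H^{2j}(M,\Q)\neq0$ for some odd $j<m/2$.

(3) $m=2j$ with $j$ odd, and the intersection form on $H^m(M,\R)$ is indefinite.
\end{lemma}

\begin{proof}
In case (1), Lemma \ref{exp} with $j=m$ lets us change $\delta(z)$ by any multiple of $N$.

In the other cases there are $e\in H^{2j}(M,\Z)$ and $f\in H^{2m-2j}(M,\Z)$ with
\[ \langle ef,[M]\rangle=1,\qquad f^2=0. \]
In case (2) this follows from Poincar\'e duality, and $f^2$ vanishes because of its degree. In case (3) we take for $f$ a primitive isotropic vector, which exists in every indefinite unimodular lattice.

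Both $j$ and $m-j$ are odd. By Lemma \ref{exp}, for every $t\in\Z$ there is a stable complex structure $z_t$ with
\[ c(z_t)=c(z)\,\exp(N^2e)\,(1+Ntf). \]
As $c_j(z)$ and $c_{m-j}(z)$ are torsion, we obtain
\[ \delta(z_t)=\delta(z)+\sum_{2\leq k\leq m/j}\frac{N^{2k}}{k!}\,\big\langle e^kc_{m-kj}(z),[M]\big\rangle+N^3t . \]
Since $m!$ divides $N$, each term of the sum is divisible by $N^3$. So $\delta(z_t)=0$ for a suitable $t$.
\end{proof}

By Hirzebruch's proportionality principle, the Euler and Pontryagin numbers of an oriented manifold $S(\Gamma)$ are those of $\widehat X$ multiplied by one non-zero constant, for suitable orientations. If $\chi(\widehat X)=0$, then a circle acts on $\widehat X$ without fixed points, and all these numbers vanish.

\begin{lemma}\label{indefinite}
Suppose that $\dim X=2m$, with $m$ even, and that $\chi(\widehat X)\neq0$. Then some oriented finite cover of $S(\Gamma)$ has an indefinite intersection form.
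\end{lemma}

\begin{proof}
We may assume that $M=S(\Gamma)$ is oriented. The rational cohomology of $\widehat X$ lies in even degrees, so $|\operatorname{sign}\widehat X|\leq b_m(\widehat X)<\chi(\widehat X)$. By proportionality, $|\operatorname{sign}M|<|\chi(M)|$. Take a decreasing sequence of normal subgroups $\Gamma_i$ of finite index in $\Gamma$ with trivial intersection. By DeGeorge and Wallach \cite{DW},
\[ b_m(S(\Gamma_i))/[\Gamma:\Gamma_i]\ \longrightarrow\ |\chi(M)| . \]
The signature is multiplicative in covers. Hence $b_m(S(\Gamma_i))$ exceeds $|\operatorname{sign}S(\Gamma_i)|$ for large $i$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Let $z$ be a stable complex structure on a finite cover $M$ of $S(\Gamma)$, and suppose that its odd Chern classes are torsion. Then $c(z)^2=\sum(-1)^ip_i(M)$. By proportionality,
\begin{equation}\label{conditiona}
|\langle c_m(z),[M]\rangle|=|\chi(M)|\quad\Longleftrightarrow\quad\text{(a) holds.}
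\end{equation}
If (b) fails, this applies to any almost complex structure on a finite cover. So the condition of the theorem is necessary.

Conversely, take $M$ and $z$ from Theorem \ref{stable}. If (a) holds, then $\delta(z)=0$ for one of the orientations, by (\ref{conditiona}), and $M$ is almost complex.

Suppose that (a) fails and (b) holds. Then $\chi(\widehat X)\neq0$. By Poincar\'e duality and Lemma \ref{indefinite}, a finite cover of $M$ satisfies one of the conditions (1)--(3) of Lemma \ref{defect}. These conditions persist in further finite covers.

It remains to find a further cover whose degree is divisible by $N^3$. The fundamental group is virtually an infinite subgroup $\Lambda$ of some $GL_k(\Z)$. For each prime $p$, the congruence quotients $\Lambda(p)/\Lambda(p^i)$ are $p$-groups of unbounded order. Intersecting subgroups $\Lambda(p^i)$ over the primes dividing $N$, we get such a cover. Lemma \ref{defect} applies to it, and Theorem \ref{criterion} follows.

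\section{Applications}

In this section $F\neq\Q$ is a totally real field containing $F_{\dim X}$, and $G$ is given by Borel's theorem.

\subsection{Proof of Corollary \ref{contact}}
The map from
\[ SO(2m+1)/U(m)=SO(2m+2)/U(m+1) \]
to $SO/U$ is $(2m+1)$-connected. So a stably complex manifold of dimension $2m+1$ is almost contact. Borman, Eliashberg and Murphy \cite{BEM} proved that every closed almost contact manifold has a contact structure. The corollary now follows from Theorem \ref{stable}.

\subsection{Proof of Theorem \ref{examples}}
If $\chi(\widehat X)=0$, then $s(\widehat X)=0$ too, and (a) holds. This proves (1).

If $\dim X\equiv2\pmod4$, the top degree class of an oriented cover gives (b). If $\dim X\equiv4\pmod8$ and $\chi(\widehat X)\neq0$, Lemma \ref{indefinite} gives (b) in the middle degree. This proves (2).

Let $X$ be real hyperbolic space of even dimension at least $4$. Then $G$ is isogenous to the special orthogonal group of a quadratic form over $F$. The manifold $S(\Gamma)$ contains closed immersed totally geodesic surfaces. Such a surface gives a non-zero rational homology class in a suitable finite cover, by \cite{MR}, or by the virtual retraction theorem of \cite{BHW}. So (b) holds.

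For $\widehat X=G_2/SO(4)$ one has $p_1^2=4$, $p_2=7$ and $\chi=3$ (see \cite{BH}). Hence $s(\widehat X)=(4p_2-p_1^2)/8=3$, and (a) holds. This proves (3).

\subsection{Example}
For the Cayley projective plane, $p=1+6u+39u^2$ with $u$ a generator in degree $8$ (see \cite{BH}). So $s=15$, while $\chi=3$. Thus the Cayley hyperbolic manifolds $S(\Gamma)$ with $F\supset F_{16}$ have stably complex finite covers. They have almost complex finite covers exactly when $b_2+b_6>0$ for some finite cover. We have not proved this inequality.

\subsection{Example}
For $\HP^n$ one has $p=(1+u)^{2n+2}(1+4u)^{-1}$ and $\chi=n+1$. For $n=2,3,4$ this gives $s=3,-4,15$. So (a) holds for $n=2,3$ and fails for $n=4$.

\section{The Quaternionic Unitary Group}

Let $n\geq2$, and let $F\neq\Q$ be a totally real field. Choose $a\in F$ positive at $v_0$ and negative at the other real places. Let $D$ be the quaternion algebra $(-1,-1)$ over $F$, and let $G$ be the unitary group of the hermitian form
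\[ |x_1|^2+\cdots+|x_n|^2-a|x_{n+1}|^2 \]
on $D^{n+1}$. Then $G(F_{v_0})=Sp(n,1)$, the group $G$ is compact at the other real places, and $X$ is quaternionic hyperbolic space.

The same expression is a hermitian form in $2n+2$ variables over $F(i)\subset D$. Let $G_1\supset G$ be its special unitary group, and let $X_1\supset X$ be the symmetric space of $G_1(F_{v_0})=SU(2n,2)$. The arithmetic quotients of $X_1$ are compact.

Let $\cH$ be the direct limit of the groups $H^*(\Gamma_1\bs X_1,\C)$ over the torsion-free arithmetic subgroups $\Gamma_1\subset G_1(F)$. We regard its elements as harmonic forms on $X_1$, and give each quotient volume one. Then $G_1(F)$ acts unitarily on $\cH$. The following lemma is due to Venkataramana \cite{V}. For its use in detecting classes on the compact dual, see \cite{V} and \cite{SV}.

\begin{lemma}\label{average}
The orthogonal projection of $x\in\cH$ to the space of invariant forms on $X_1$ is a finite linear combination of $G_1(F)$-translates of $x$.
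\end{lemma}

\begin{proof}
Let $\overline\cH$ be the completion of $\cH$, and fix $\Gamma_1$. The orthogonal projection $P$ onto the $\Gamma_1$-fixed vectors is given on each element of $\cH$ by a finite average. So its image is the finite dimensional space $H^*(\Gamma_1\bs X_1,\C)$. As $G_1(F)$ is dense in $SU(2n,2)$, the $G_1(F)$-fixed vectors of $\overline\cH$ are therefore the invariant forms.

Let $W$ be the span of the translates of $x$. The projection $x_0$ of $x$ to the fixed vectors lies in the closure of $W$. Hence $x_0=Px_0$ lies in the closure of $PW$. But $PW$ is a finite dimensional subspace of $W$.
\end{proof}

The next lemma is contained in the non-vanishing theorems of Li \cite{Li}. We give a short deduction from the case of unitary groups.

\begin{lemma}\label{betti}
Some torsion-free arithmetic subgroup $\Gamma\subset G(F)$ has $b_2(S(\Gamma))>0$.
\end{lemma}

\begin{proof}
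By Borel and Wallach (\cite{BW}, Chapter VIII, \S5), some arithmetic quotient of $X_1$ carries a non-zero holomorphic $2$-form $\alpha$. Choose a base point in $X$. The holomorphic cotangent space of $X_1$ there is $\C^{2n}\otimes\C^2$. Its second exterior power is the sum of two irreducible representations of the isotropy group,
\[ \tau_1=S^2\C^{2n}\otimes\wedge^2\C^2,\qquad \tau_2=\wedge^2\C^{2n}\otimes S^2\C^2 . \]
The corresponding splitting of the bundle is holomorphic. So we may assume that $\alpha$ takes values in one summand $\tau_k$.

The form $\alpha\wedge\overline\alpha$ is closed. The projection $x_0$ of its class to the invariant forms is obtained by averaging the form over the compact quotient of $SU(2n,2)$. By Schur's lemma, the value of $x_0$ at the base point is a positive multiple of $\sum\epsilon_i\wedge\overline{\epsilon_i}$, where $(\epsilon_i)$ is an orthonormal basis of $\tau_k$.

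We claim that $x_0$ restricts non-trivially to $X$. The tangent space $\fp=\Hom_{\mathbb H}(\mathbb H,\mathbb H^n)$ of $X$ is a real form of the tangent space $\Hom_\C(\C^2,\C^{2n})$ of $X_1$. Restriction of forms identifies $\tau_1$ with the complexification of $\mathfrak{sp}(n)\subset\wedge^2\fp^*$, and $\tau_2$ with the complexification of its orthogonal complement. Let $\Omega_1$ and $\Omega_2$ be the sums $\sum\omega_i\wedge\omega_i$ over real orthonormal bases of these two subspaces. Then $x_0|_X$ is a positive multiple of $\Omega_k$.

Since $\wedge^2\fp^*$ has an orthonormal basis of decomposable forms, $\Omega_1+\Omega_2=0$. The curvature operator of $\HP^n$ acts on $\mathfrak{sp}(n)$ by a non-zero scalar. So $\Omega_1$ is a non-zero multiple of the second Chern form of the quotient bundle of quaternionic rank $n$ on $\HP^n$. The class of this form generates $H^4(\HP^n,\Z)$. The claim follows.

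By Lemma \ref{average}, there is a finite sum
\[ x_0=\sum_g c_g\,[g^*\alpha]\wedge[g^*\overline\alpha],\qquad g\in G_1(F). \]
This identity holds in the cohomology of some $\Gamma_1\bs X_1$. Pull it back to $S(\Gamma)$, with $\Gamma=\Gamma_1\cap G(F)$. The left side is a non-zero invariant form. It is harmonic, and so its class is non-zero. Hence one of the classes $[g^*\alpha]$ is non-zero in $H^2(S(\Gamma),\C)$.
\end{proof}

\subsection{Proof of Theorem \ref{quaternion}}
Take $F\supset F_{4n}$. By Lemma \ref{betti}, condition (b) of Theorem \ref{criterion} holds. So $S(\Gamma)$ has an almost complex finite cover. The field $F$ is the adjoint trace field of $\Gamma$, which is an invariant of the commensurability class. There are infinitely many choices of $F$, and the theorem follows.

\end{document}
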